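\documentclass[aps,pra,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\ket#1{|#1\rangle}\def\bra#1{\langle #1|}
\def\Tr{\operatorname{Tr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\title{Sharp precision limits of phase estimation under energy constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precision of phase estimation is usually bounded in terms of the energy of the probe alone. Chen and Yang proposed a battery model that also charges for control and measurement. They showed that one query with budget $E$ has an optimal cost of order $1/E^2$, with bounds about a factor of $12$ apart. Here we close this gap. The optimal cost is asymptotic to $b/E^2$, where $b=4\alpha^3/27$ and $-\alpha$ is the first zero of the Airy function, and paying for the measurement adds only $\Theta(E^{-5}\ln^{2/3}E)$. For $N\ge2$ queries we prove that the optimal cost in the same model is $\Theta(E^{-4\cdot3^{N-2}})$. This doubly exponential gain is possible because the model tests the budget only on inputs that are uncorrelated with the experimenter's memory. When the budget must hold in every causal environment, the limit becomes $b/(NE)^2$ if the outcome can be stored cheaply, and $\Theta(1/E^2)$ if it is stored in a single energy ladder.
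\end{abstract}

\maketitle

\noindent{\it Introduction.}
How well a phase can be estimated depends on the resources spent on it~\cite{GLM}. For a completely unknown phase, the answer is known when the only resource is the probe. A bound on the highest energy level leads to the sine state~\cite{Luis,Buzek}. A bound $E$ on the mean energy leads to states built from Bessel functions, with a cost $b/E^2$ at leading order, where $b\approx1.8936$~\cite{Summy,Bandilla,Berry}. Bounds of Heisenberg form also hold for multipass schemes~\cite{Nair}.

Control and measurement consume energy as well. Chen and Yang~\cite{CY} accounted for them by treating the whole strategy as a quantum comb~\cite{comb} powered by a battery. They solved single-query phase estimation for a qubit. In large dimension they proved the asymptotic lower bound $b/E^2$ and gave a strategy with cost $9\pi^2/(4E^2)\approx22.2/E^2$. Battery constraints have since been built into semidefinite programs for multiparameter estimation~\cite{Li}. Related works analyze the energy cost of a sequential protocol~\cite{Tao} and prove an unbounded saving in initial probe energy from indefinite causal order~\cite{Hu}. To our knowledge, two basic questions about the battery model have remained open: which constant is correct, and what precision several queries allow.

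Here, we answer both. For one query we attain the constant $b$ and find the exact order of the penalty for the measurement. We also find, in every dimension, the least energy that gives the unconstrained optimum. For any number of queries we determine the optimal exponent, which shows that $1/E^2$ is not the limit of the model. The optimal strategies reveal that the model does not bound the energy drawn during the experiment itself. We therefore formulate a stronger constraint that does, and derive its precision limits.

\smallskip

\noindent{\it Energy-constrained phase estimation.}
We use the setting of Ref.~\cite{CY}. The Hamiltonian is $H=\sum_{n=0}^{d-1}n\ket{n}\bra{n}$, and the unknown channel is the unitary $U_\theta=\ee^{\ii\theta H}$, with $\theta$ uniform on $[0,2\pi)$. An $N$-query strategy is a comb with outputs $A_1,\dots,A_{N+1}$ and inputs $B_1,\dots,B_N$, each with Hamiltonian $H$. The $k$-th query takes $A_k$ to $B_k$. The last output, which we call the \emph{record}, is measured in the energy basis, and the outcome $x$ gives an estimate $\hat\theta(x)$. The average cost is
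\begin{equation}
\bar c=\int\frac{\dd\theta}{2\pi}\sum_xp(x|\theta)\,\big|\ee^{\ii\hat\theta(x)}-\ee^{\ii\theta}\big|^2 .
\end{equation}
The energies consumed by the steps of the comb are
\begin{equation}
\Delta_1=\langle H\rangle_{A_1},\qquad
\Delta_{k+1}=\langle H\rangle_{A_{k+1}}-\langle H\rangle_{B_k}.
\end{equation}
The internal memory is not charged, because its mean energy can be held constant~\cite{CY}.

\begin{definition}[Battery models of Ref.~\cite{CY}]\label{def:CY}
Let the inputs $B_1\cdots B_N$ be prepared in a joint state $\sigma$. A comb obeys the global constraint if $\Delta_1+\dots+\Delta_k\le E$ for all $k$ and $\sigma$. It obeys the local constraint if there are $E_k\ge0$ with sum $E$ such that $\Delta_k\le E_k$ for all $k$ and $\sigma$.
\end{definition}

We write $\bar c^{(N)}_{\rm gl/loc}(E,d)$ for the optimal costs, and drop $d$ for their infima over the dimension. All our bounds on these infima also hold in the limit $d\to\infty$. The local constraint implies the global one, so $\bar c^{(N)}_{\rm gl}\le\bar c^{(N)}_{\rm loc}$.

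Our benchmark is the optimum when only the probe is charged. For a real unit sequence $(\phi_n)_{n\ge0}$ let $\LL(\phi)=2-2\sum_n\phi_n\phi_{n+1}$, and define
\begin{equation}
c_\star(E)=\inf\Big\{\LL(\phi):\ \sum_nn\phi_n^2\le E\Big\}.
\end{equation}
This problem was solved in Refs.~\cite{Summy,Bandilla,Berry}. With $-\alpha\approx-2.33811$ the first zero of the Airy function and $b=4\alpha^3/27$, the solution satisfies (see Appendix~\ref{app:probe})
\begin{equation}\label{eq:cstar}
c_\star(E)=\frac{b}{(E+1)^2}-\frac{3b^2}{20(E+1)^4}+O(E^{-6}).
\end{equation}

\smallskip

\noindent{\it A single query.}
The dual bound of Ref.~\cite{CY} amounts to $\bar c^{(1)}_{\rm gl}(E)\ge c_\star(E)$. Our first result gives the exact order of the difference.

\begin{theorem}[Optimal single-query precision]\label{thm:one}
There are constants $C_1,C_2>0$ such that, for all sufficiently large $E$ and both battery models,
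\[
C_1\frac{\ln^{2/3}E}{E^5}\le\bar c^{(1)}_{\rm gl/loc}(E)-c_\star(E)\le C_2\frac{\ln^{2/3}E}{E^5}.
\]
In particular, $E^2\,\bar c^{(1)}_{\rm gl/loc}(E)\to b$, and the second term of Eq.~\eqref{eq:cstar} is also exact.
\end{theorem}

The proof is in Appendix~\ref{app:one}. The strategy prepares $\sum_n\phi_n\ket{n}\ket{n}$ and keeps the second half, as does the optimal qubit strategy of Ref.~\cite{CY}. It performs a $K$-outcome Fourier measurement if the returned level matches the stored one, and otherwise leaves the record in its ground state. A test input $\ket{n}$ triggers the measurement with probability $\phi_n^2$ and supplies energy $n$. For the optimal probe, every input except $\ket{0}$ thus pays for its own measurement. The remaining charge is about $K\phi_0^2/2$, with $\phi_0^2=\Theta(E^{-3})$.

The same strategy gives an exact result in finite dimension, proved in Appendix~\ref{app:sat}.

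\begin{theorem}[Saturation energy]\label{thm:sat}
For $d\ge2$, the cost $\bar c^{(1)}_{\rm gl/loc}(E,d)$ equals the unconstrained optimum $2-2\cos\frac{\pi}{d+1}$ if and only if
\[
E\ge\frac{d-1}{2}+\frac{d-1}{d+1}\sin^2\frac{\pi}{d+1}.
\]
\end{theorem}

For $d=2$ this is the threshold $3/4$ found in Ref.~\cite{CY}. For large $d$ it is a third of the budget $3d/2$ used there.

\smallskip

\noindent{\it Several queries.}
Passing one probe through all $N$ queries suggests a cost of order $1/(NE)^2$. The model allows a far smaller cost.

\begin{theorem}[Optimal multi-query scaling]\label{thm:many}
Let $N\ge2$, $E\ge24$ and $\beta_N=4\cdot3^{N-2}$. For both battery models,
\[
\big(256\lceil E\rceil\big)^{-\beta_N}\le\bar c^{(N)}_{\rm gl/loc}(E)\le\pi^2\lfloor E/3\rfloor^{-\beta_N}.
\]
The lower bound holds for every $E>0$. It also holds for the causal superposition strategies of Ref.~\cite{CY} with spacetime-individual batteries.
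\end{theorem}

Two, three and four queries therefore give costs of order $E^{-4}$, $E^{-12}$ and $E^{-36}$. At a fixed budget $E\ge24$, the cost falls doubly exponentially in $N$. Superposing causal orders does not change the exponent, in line with the absence of an advantage for group actions without energy constraints~\cite{Hayashi}.

The proof is in Appendix~\ref{app:many}. The strategy is a \emph{relay} that moves the phase through memory registers of growing dimensions $D_1,D_2,\dots$. After each query it tests whether the returned system is correctly entangled with the memory, and it stops emitting energy if the test fails. The phase channel always passes. An uncorrelated input passes the first $k<N$ tests with probability at most $D_k/(D_1\cdots D_k)^2$, and only if it supplies energy at least $D_k/2$. On average this pays for a next probe of energy $D_{k+1}\sim(D_1\cdots D_k)^2$. Starting from $D_1\sim E$ gives the sequence $E,E^2,E^6,E^{18},\dots$. The converse shows that no comb can grow its probes faster.

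\smallskip

\noindent{\it Closed-loop energy constraints.}
Theorem~\ref{thm:many} does not describe a sensor that runs on energy $E$. When the relay is connected to the phase channel, its last probe carries energy of order $D_N\gg E$. To a lesser degree the same is true of the record in Theorem~\ref{thm:one}. Definition~\ref{def:CY} permits this because its test inputs are independent of the earlier outputs, while the inputs in the experiment are not. The difference between these two ways of testing a comb is familiar from the discrimination of memory channels~\cite{memory}. It suggests the following constraint.

\begin{definition}[Closed-loop battery]
A causal environment is a process with memory that, for each $k$, receives $A_k$ and then returns $B_k$. A comb obeys the closed-loop constraint if $\Delta_1+\dots+\Delta_k\le E$ for all $k$ and all causal environments.
\end{definition}

These environments include both the test inputs of Definition~\ref{def:CY} and the experiment. Let $\bar c^{(N)}_{\rm cl}(E)$ be the optimal cost, again as an infimum over dimensions. It depends on how the outcome is stored.

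\begin{theorem}[Closed-loop precision limits]\label{thm:closed}
Let $N\ge1$ and $E\ge1$.

(i) If the record has a vanishing Hamiltonian, then
\[
c_\star(NE)\le\bar c^{(N)}_{\rm cl}(E)\le c_\star(NE-N+1).
\]
Hence $(NE)^2\,\bar c^{(N)}_{\rm cl}(E)\to b$ as $E\to\infty$, uniformly in $N$. For fixed $N$, the same limit holds if the record consists of qubits with unit energy gap.

(ii) If the record has Hamiltonian $H$, then
\[
\frac{1}{16(2E+1)^2}\le\bar c^{(N)}_{\rm cl}(E)\le\frac{9\pi^2}{4E^2}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:closed}. By part (i), the constant $b$ can be attained with the probe, the controls and the record all paid for in the actual run, and one battery charge serves all $N$ queries. By part (ii), a single ladder holds too little information at energy $E$ for further queries to change the scaling.

\smallskip

\noindent{\it Conclusion.}
We determined the leading constant and the measurement penalty of single-query phase estimation in the battery model, and the optimal exponent for every number of queries. The exponents show that an energy budget for an adaptive strategy should be imposed in closed loop. Under that constraint, with a cheap record, the limit is $b/(NE)^2$. We have not determined the leading constants in Theorem~\ref{thm:many} and Theorem~\ref{thm:closed}(ii), or that of the penalty in Theorem~\ref{thm:one}. It would also be useful to know which of the known hierarchies between energy-constrained strategies survive in closed loop.

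\onecolumngrid
\appendix

\section{Combs for Phase Estimation}\label{app:pre}

Every comb is realized by isometries $V_1:\mathbb C\to A_1M_1$ and $V_{k+1}:B_kM_k\to A_{k+1}M_{k+1}$, where the $M_k$ are memories~\cite{comb}. We identify $B_k$ with $A_k$. For $\bn=(n_1,\dots,n_k)$, put $|\bn|=n_1+\dots+n_k$ and define the \emph{path vector}
\begin{equation}
v_\bn=V_{k+1}\ket{n_k}\bra{n_k}V_k\cdots V_2\ket{n_1}\bra{n_1}V_1\in A_{k+1}M_{k+1}.
\end{equation}
In the experiment, the state after step $k+1$ is $\Psi^{(k+1)}_\theta=\sum_\bn\ee^{\ii|\bn|\theta}v_\bn$. As in Ref.~\cite{vanDam}, we expand the final state in frequencies, $\Psi_\theta=\Psi_\theta^{(N+1)}=\sum_{s\ge0}\ee^{\ii s\theta}\psi_s$. Let $q_s=\|\psi_s\|^2$ and $\psi_{-1}=0$, and let $W=\sum_x\ee^{\ii\hat\theta(x)}\ket{x}\bra{x}$ act on the record. For a vector-valued function of $\theta$ we write $\|\Phi\|_2^2=\int\frac{\dd\theta}{2\pi}\|\Phi_\theta\|^2$.

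\begin{lemma}[Fourier form]\label{lem:fourier}
The numbers $q_s$ form a probability distribution. For every integer $r\ge1$,
\begin{align}
\bar c&=\sum_{s\ge0}\|W\psi_s-\psi_{s-1}\|^2,\label{eq:F1}\\
r^2\bar c&\ge2-2\sum_{s\ge0}\sqrt{q_sq_{s+r}},\label{eq:F2}\\
\sum_ssq_s&=\sum_{k=1}^N\|H^{1/2}\Psi^{(k)}\|_2^2.\label{eq:F3}
\end{align}
\end{lemma}
\begin{proof}
We have $\|\Psi\|_2=1$ and $\bar c=\|(W-\ee^{\ii\theta})\Psi\|_2^2$. Parseval's identity gives $\sum_sq_s=1$ and Eq.~\eqref{eq:F1}. Since $|z^r-z'^r|\le r|z-z'|$ on the unit circle,
\[
r^2\bar c\ge\|(W^r-\ee^{\ii r\theta})\Psi\|_2^2=2-2\operatorname{Re}\sum_s\bra{\psi_s}W^r\ket{\psi_{s+r}},
\]
and Cauchy--Schwarz gives Eq.~\eqref{eq:F2}. Finally, $-\ii\partial_\theta$ inserts $H$ at each query in turn, so $\langle\Psi_\theta|{-\ii\partial_\theta}\Psi_\theta\rangle=\sum_{k\le N}\|H^{1/2}\Psi^{(k)}_\theta\|^2$. Averaging over $\theta$ gives Eq.~\eqref{eq:F3}.
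\end{proof}

The next lemma is the only consequence of Definition~\ref{def:CY} that our converses use, apart from $\Delta_1\le E$.

\begin{lemma}[Energy of a path]\label{lem:path}
Under the global constraint, every path of length $1\le k\le N$ satisfies $\bra{v_\bn}H\ket{v_\bn}\le E-\Delta_1+|\bn|$.
\end{lemma}
\begin{proof}
Feed in $\ket{n_1},\dots,\ket{n_k}$. After step $k+1$ the comb has produced a pure state on $A_1\cdots A_{k+1}M_{k+1}$. Its component with $A_1\cdots A_k$ in the state $\ket{\bn}$ is $v_\bn$, so $\langle H\rangle_{A_{k+1}}\ge\bra{v_\bn}H\ket{v_\bn}$. The constraint reads $\sum_{j\le k+1}\langle H\rangle_{A_j}\le E+|\bn|$. The term $j=1$ equals $\Delta_1$, and the terms $2\le j\le k$ are nonnegative.
\end{proof}

All our strategies end with the following standard measurement. Let $e_0,\dots,e_{K-1}$ be orthonormal, and suppose the state is $\sum_{n<K}\phi_n\ee^{\ii n\theta}e_n$. The \emph{Fourier measurement} projects onto $f_x=K^{-1/2}\sum_n\ee^{2\pi\ii nx/K}e_n$ for $0\le x<K$, and reports $\hat\theta(x)=2\pi x/K$. The complement of the span is assigned to $x=0$. Each outcome contributes $\frac1K\sum_n\phi_n\phi_{n+1}$ to the mean of $\cos(\hat\theta-\theta)$, so the cost is $\LL(\phi)$. The minimum of $\LL$ on $K$ levels is $2-2\cos\frac{\pi}{K+1}$. It is attained, uniquely up to sign, by the \emph{sine state} $\phi_n=\sqrt{2/(K+1)}\sin\frac{\pi(n+1)}{K+1}$.

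\begin{lemma}[Checked measurement]\label{lem:check}
Let $\phi$ be a real unit vector supported on $0\le n<K\le d$. There is a single-query strategy with cost $\LL(\phi)$ such that
\[
\Delta_1=\sum_nn\phi_n^2,\qquad\max_\sigma\Delta_2=\max_n\Big[\frac{K-1}{2}\phi_n^2-n\Big].
\]
\end{lemma}
\begin{proof}
Prepare $\sum_n\phi_n\ket{n}_{A_1}\ket{n}_M$, and apply the Fourier measurement with $e_n=\ket{n}_{B_1}\ket{n}_M$. For a test input $\sigma$, the measured state is $\sigma\otimes\sum_n\phi_n^2\ket{n}\bra{n}$. An outcome $1\le x<K$ then has probability $\frac1K\sum_n\phi_n^2\sigma_{nn}$. Hence $\Delta_2=\sum_n\sigma_{nn}[\frac{K-1}{2}\phi_n^2-n]$.
\end{proof}

\begin{lemma}[Spread of the record]\label{lem:fejer}
Let $\mu$ be a probability distribution on the outcomes, and let $\hat\mu(k)=\sum_x\mu_x\ee^{\ii k\hat\theta(x)}$. For every integer $K\ge2$,
\[
K\sum_x\mu_x^2\le1+(K-1)\max_{1\le k<K}|\hat\mu(k)|^2.
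\]
\end{lemma}
\begin{proof}
The Fej\'er kernel $F(t)=\sum_{|k|<K}(1-|k|/K)\ee^{\ii kt}$ is nonnegative, and $F(0)=K$. Therefore
\[
K\sum_x\mu_x^2\le\sum_{x,y}\mu_x\mu_yF\big(\hat\theta(x)-\hat\theta(y)\big)=\sum_{|k|<K}(1-|k|/K)|\hat\mu(k)|^2 .\qedhere
\]
\end{proof}

\section{The Probe-only Problem}\label{app:probe}

We first recall the known solution~\cite{Bandilla,Berry} in our normalization. For $\gamma>0$, let $\epsilon(\gamma)$ be the minimum of $\LL(\phi)+\gamma\sum_nn\phi_n^2$ over unit sequences. The associated Jacobi operator has discrete spectrum and negative off-diagonal entries. Its ground state $\phi$ is therefore unique and positive, and it satisfies
\begin{equation}\label{eq:rec}
\phi_{n+1}+\phi_{n-1}=(2+\gamma n-\epsilon)\phi_n\quad(n\ge0),\qquad\phi_{-1}=0 .
\end{equation}
The function $\epsilon$ is smooth and concave, with $\epsilon'(\gamma)=\sum_nn\phi_n^2$.

For small $\gamma$, choose $\nu$ so that the first positive zero of the Bessel function $J_\nu$ is $j_{\nu,1}=2/\gamma$. This zero increases with $\nu$, so the sequence $J_{\nu+n+1}(2/\gamma)$ is positive. It decays faster than exponentially and solves Eq.~\eqref{eq:rec} with $\epsilon=2-\gamma(\nu+1)$. Hence it is the ground state, up to normalization. With $a=2^{-1/3}\alpha$, the large-order expansion~\cite{DLMF} is
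\[
j_{\nu,1}=\nu+a\nu^{1/3}+\tfrac{3}{10}a^2\nu^{-1/3}+O(\nu^{-1}).
\]
Inverting it at $z=2/\gamma$ gives $\nu=z-az^{1/3}+\frac{a^2}{30}z^{-1/3}+O(z^{-1})$, and so
\begin{equation}\label{eq:eps}
\epsilon(\gamma)=\alpha\gamma^{2/3}-\gamma-\frac{\alpha^2}{60}\gamma^{4/3}+O(\gamma^2).
\end{equation}
By concavity, $\epsilon'(\gamma)\sim\frac23\alpha\gamma^{-1/3}$ as $\gamma\to0$. For large $E$ there is thus a $\gamma_E$ with $\epsilon'(\gamma_E)=E$, and
\begin{equation}\label{eq:legendre}
\gamma_E\sim\Big(\frac{2\alpha}{3E}\Big)^3,\qquad
c_\star(E)=\max_{\gamma>0}[\epsilon(\gamma)-\gamma E]=\epsilon(\gamma_E)-\gamma_EE .
\end{equation}
Indeed, every feasible sequence has $\LL\ge\epsilon(\gamma)-\gamma E$ for all $\gamma$, and the ground state at $\gamma_E$ gives equality. With $t=\gamma^{1/3}$, the function to be maximized is $\alpha t^2-(E+1)t^3-\frac{\alpha^2}{60}t^4+O(t^6)$. Expanding around $t=2\alpha/[3(E+1)]$ gives Eq.~\eqref{eq:cstar}.

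We need the following estimates on the shape of the ground state.

\begin{lemma}\label{lem:shape}
Let $\phi$ be the ground state for a small $\gamma>0$.

(a) $\phi_0^2=\gamma\,[1-\LL(\phi)/2]\le\gamma$.

(b) $\phi_n\le(n+1)\phi_0$ for all $n$. The sequence has its maximum at some $m<\epsilon/\gamma$. It is concave on $[-1,m]$ and nonincreasing on $[m,\infty)$.

(c) If $0<\kappa\le1$ and $n_0=\lceil(\epsilon+2\kappa^2)/\gamma\rceil$, then $\phi_n\le\ee^{-\kappa(n-n_0)}$ for $n\ge n_0$.
\end{lemma}
\begin{proof}
(a) Multiply Eq.~\eqref{eq:rec} by $\phi_{n+1}-\phi_{n-1}$ and sum over $n\ge0$. The left side telescopes to $-\phi_0^2$, and the right side to $-\gamma\sum_n\phi_n\phi_{n+1}$.

(b) The increments $\delta_n=\phi_n-\phi_{n-1}$ satisfy $\delta_0=\phi_0$ and $\delta_{n+1}-\delta_n=(\gamma n-\epsilon)\phi_n$. They decrease up to $n=\lceil\epsilon/\gamma\rceil$. From there on they increase to their limit $0$, and so they are nonpositive. Thus $\delta_n\le\phi_0$ for all $n$, and we may take $m$ to be the last index with $\delta_m>0$.

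(c) For $n\ge n_0$ we have $2+\gamma n-\epsilon\ge2+2\kappa^2\ge2\cosh\kappa$. The difference $g_n=\phi_n-\ee^{-\kappa(n-n_0)}$ therefore obeys $g_{n+1}+g_{n-1}\ge2g_n\cosh\kappa$ for $n>n_0$. This excludes a positive maximum at any $n>n_0$. Since $g_{n_0}\le0$ and $g_n\to0$, we get $g_n\le0$.
\end{proof}

\begin{lemma}\label{lem:R}
There is a constant $c_0>0$ such that, for $\gamma=\gamma_E$ and $K=\lceil c_0E\ln^{2/3}E\rceil$,
\[
R:=\sum_{n=1}^K\frac{1}{\phi_{n-1}\phi_n}=O(KE^2).
\]
\end{lemma}
\begin{proof}
By Eqs.~\eqref{eq:eps} and \eqref{eq:legendre}, $m=O(E)$, so $m<K$ for large $E$. At least half of the weight $\phi_n^2$ lies on $n<2E$, so $\phi_m^2\ge1/(4E+2)$. For $n\le m$, concavity gives $\phi_n\ge\phi_m(n+1)/(m+1)$. These terms contribute at most $(m+1)^2/\phi_m^2=O(E^3)$ to $R$.

Now put $\lambda=\sqrt{2\gamma K}$ and $j=\lceil1/\lambda\rceil$. For large $E$, $\lambda$ is small and $j\le K$. Fix $m\le n<K$. For $n<i<n+j$, the second difference satisfies $(\gamma i-\epsilon)\phi_i\le\lambda^2\phi_n$. Summing twice gives
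\[
0<\phi_{n+j}\le\phi_n+j(\phi_{n+1}-\phi_n)+\tfrac12j(j-1)\lambda^2\phi_n .
\]
Hence $\phi_{n+1}\ge(1-\frac32\lambda)\phi_n$, and so $\phi_K\ge\phi_m\ee^{-2\lambda K}$. Since $\lambda K=\sqrt{2\gamma}\,K^{3/2}$, a small enough $c_0$ ensures $\lambda K\le\frac14\ln E$. Then $\phi_K^2\ge\phi_m^2/E$, and the terms with $n>m$ contribute $O(KE^2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

Throughout this section, $E$ is sufficiently large.

\subsection{Attainability with local batteries}\label{app:oneA}

Let $K=\lceil8E\ln^{2/3}E\rceil$. The function $\epsilon'(\gamma)+\gamma K$ exceeds $E$ at $\gamma_E$ and is smaller than $E$ at $\gamma_{E-1}$. Choose $\gamma$ between these values such that
\[
\epsilon'(\gamma)+\gamma K=E .
\]
Then $\gamma\sim(2\alpha/3E)^3$. Let $\phi$ be the ground state at $\gamma$, and let $\tilde\phi$ be its normalized restriction to $n<K$.

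Apply Lemma~\ref{lem:shape}(c) with $\kappa=E^{-1}\ln^{1/3}E$. Since $2(3/2\alpha)^3<1$, we have $n_0\le E\ln^{2/3}E$, and so $\kappa(K-n_0)\ge7\ln E$. It follows that $\sum_{n\ge K}\phi_n^2\le E^{-13}$. As $\LL$ is a bounded quadratic form, $\LL(\tilde\phi)=\LL(\phi)+O(E^{-6})$. Also $\tilde\phi_n^2\le2\phi_n^2$, and the truncation lowers the mean energy.

Use $\tilde\phi$ in Lemma~\ref{lem:check}. The first step has $\Delta_1\le\epsilon'(\gamma)$. For the second step, Lemma~\ref{lem:shape}(a,b) gives
\[
\frac{K-1}{2}\tilde\phi_0^2\le\gamma K,\qquad
\frac{K-1}{2}\tilde\phi_n^2\le K\phi_n\le(n+1)K\sqrt\gamma\le n\quad(n\ge1),
\]
where we used $\phi_n\le1$ and $K\sqrt\gamma\to0$. Thus $\Delta_2\le\gamma K$, and the local constraint holds. By Eq.~\eqref{eq:legendre}, the cost is
\[
\LL(\tilde\phi)=\epsilon(\gamma)-\gamma(E-\gamma K)+O(E^{-6})\le c_\star(E)+\gamma^2K+O(E^{-6})=c_\star(E)+O(E^{-5}\ln^{2/3}E).
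\]

\subsection{Lower bound with a global battery}

Take any single-query strategy that obeys the global constraint, in any dimension. Its path vectors $v_n=\psi_n$ are mutually orthogonal, because $V_2$ is an isometry. Moreover $\Delta_1=\sum_nnq_n$. Let $\phi$ be the ground state at $\gamma=\gamma_E$, and put $u_n=W^nv_n/\phi_n$, which vanishes for $n\ge d$. Equation~\eqref{eq:F1} becomes $\bar c=\sum_n\|\phi_nu_n-\phi_{n-1}u_{n-1}\|^2$. Expanding the squares and using Eq.~\eqref{eq:rec}, we obtain the identity
\[
\bar c+\gamma\Delta_1-\epsilon=\sum_{n\ge1}\phi_{n-1}\phi_n\|u_n-u_{n-1}\|^2=:G .
\]
Together with Eq.~\eqref{eq:legendre} and Lemma~\ref{lem:path} for the path $n=0$, this gives
\begin{equation}\label{eq:gap}
\bar c-c_\star(E)=G+\gamma(E-\Delta_1)\ge G+\gamma\phi_0^2\bra{u_0}H\ket{u_0}.
\end{equation}
Let $K$ and $R$ be as in Lemma~\ref{lem:R}. If $G>1/(32KR)$, then $G=\Omega(E^{-4}\ln^{-4/3}E)$, which is stronger than the claim. Assume from now on that $GR\le1/(32K)$. By Cauchy--Schwarz,
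\begin{equation}\label{eq:close}
\|u_k-u_0\|^2\le GR\le\frac{1}{32K}\qquad(0\le k\le K).
\end{equation}
Since $\Delta_1\le E$ and $K\ge2E$, Markov's inequality gives $\sum_{n<K}\phi_n^2\|u_n\|^2=\sum_{n<K}q_n\ge\frac12$. Some $n<K$ thus has $\|u_n\|^2\ge\frac12$, and Eq.~\eqref{eq:close} yields $\|u_0\|\ge\frac12$.

Let $\mu$ be the distribution of the record in the state $u_0/\|u_0\|$. For $k\ge1$ we have $\bra{u_0}W^{-k}\ket{u_k}\propto\langle v_0|v_k\rangle=0$. Hence, for $1\le k<K$,
\[
|\hat\mu(k)|^2=\frac{|\bra{u_0}W^{-k}\ket{u_0-u_k}|^2}{\|u_0\|^4}\le\frac{1}{8K}.
\]
Lemma~\ref{lem:fejer} gives $\sum_x\mu_x^2\le9/(8K)$. For $K\ge11$ it follows that
\[
\sum_{x<K/8}\mu_x\le\sqrt{\Big(\frac K8+1\Big)\frac{9}{8K}}\le\frac12 .
\]
Therefore $\sum_xx\mu_x\ge K/16$, and so $\bra{u_0}H\ket{u_0}\ge K/64$. By Lemma~\ref{lem:shape}(a), $\phi_0^2\ge\gamma/2$. Equation~\eqref{eq:gap} now gives $\bar c-c_\star(E)\ge\gamma^2K/128=\Omega(E^{-5}\ln^{2/3}E)$. \qed

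\section{Proof of Theorem~\ref{thm:sat}}\label{app:sat}

Let $\phi$ be the sine state on $d$ levels. Its mean energy is $(d-1)/2$, and the threshold in the theorem equals $\frac{d-1}{2}(1+\phi_0^2)$. For $n\ge1$ we have $\frac{d-1}{2}\phi_n^2\le\frac{d-1}{d+1}<n$. Lemma~\ref{lem:check} with $K=d$ therefore reaches the unconstrained optimum at the threshold, with local batteries.

Conversely, suppose that $\bar c^{(1)}_{\rm gl}(E,d)=2-2\cos\frac{\pi}{d+1}$. By compactness, some strategy attains this value. For that strategy, both inequalities in
\[
\bar c=2-2\operatorname{Re}\sum_{n\ge1}\bra{v_{n-1}}W\ket{v_n}\ge\LL(\sqrt q)\ge2-2\cos\frac{\pi}{d+1}
\]
are equalities. Thus $q_n=\phi_n^2$, and the orthonormal vectors $e_n=v_n/\phi_n$ satisfy $We_n=e_{n-1}$. It follows that $\bra{e_0}W^{-k}\ket{e_0}=\langle e_0|e_k\rangle=0$ for $1\le k<d$. By Lemma~\ref{lem:fejer}, the distribution $\mu$ of the record in the state $e_0$ has $\sum_x\mu_x^2\le1/d$. There are only $d$ outcomes, so $\mu$ is uniform. Lemma~\ref{lem:path} then gives
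\[
E\ge\Delta_1+\bra{v_0}H\ket{v_0}=\frac{d-1}{2}+\frac{d-1}{2}\phi_0^2 ,
\]
as claimed. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

\subsection{The relay strategy}

Let $m=\lfloor E/3\rfloor\ge8$, and define
\[
D_1=2m,\qquad D_{k+1}=m^{2\cdot3^{k-1}},\qquad Q_k=D_1\cdots D_k=2m^{3^{k-1}} .
\]
Then $D_{k+1}=Q_k^2/4$ and $D_{k+1}\ge4D_k$. Take any $d\ge2D_N$.

The memory consists of registers $S_1,\dots,S_N$, where $S_k$ has the basis $\ket{s_k}$ with $D_k\le s_k<2D_k$. The register $S_k$ starts in the state $\sum_s\chi_k(s)\ket{s}$. For $k<N$ this is the uniform superposition, and $\chi_N$ is the sine state on $D_N$ consecutive levels. We add a trivial register $S_0$, with $s_0=0$ and $\chi_0=1$. Put $n_k=s_k-s_{k-1}$, so that
\begin{equation}\label{eq:range}
D_k/2\le n_k<2D_k .
\end{equation}
For $k=1,\dots,N$, the comb does the following.
\begin{enumerate}
\item It emits $A_k$ through the isometry $\ket{s_{k-1},s_k}\mapsto\ket{s_{k-1},s_k}\ket{n_k}_{A_k}$.
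\item When $B_k$ arrives, it performs a test whose ``pass'' outcome has the Kraus operator
\[
Y_k=\sum_{s_{k-1},s_k}\chi_{k-1}(s_{k-1})\,\ket{s_k}\bra{s_{k-1},s_k}\otimes\bra{n_k}_{B_k}.
\]
This is a valid operation, because $Y_kY_k^\dagger=I$.
\item If the test fails, it sets all later outputs, including the record, to $\ket{0}$.
\end{enumerate}
If all tests are passed, it applies the Fourier measurement to $S_N$ and writes the outcome $x<D_N$ into the record.

\emph{Cost.} Suppose that, in the experiment, $S_{k-1}$ holds $\sum_s\chi_{k-1}(s)\ee^{\ii s\theta}\ket{s}$. This is true for $k=1$. After query $k$, the state is
\[
\sum_{s_{k-1},s_k}\chi_{k-1}(s_{k-1})\chi_k(s_k)\,\ee^{\ii s_k\theta}\ket{s_{k-1},s_k}\ket{n_k}=Y_k^\dagger\sum_s\chi_k(s)\ee^{\ii s\theta}\ket{s}.
\]
The test is thus passed with certainty, and $S_k$ holds the corresponding state. By induction, the cost is
\[
2-2\cos\frac{\pi}{D_N+1}\le\frac{\pi^2}{D_N^2}=\pi^2m^{-\beta_N}.
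\]

\emph{Energy.} The first step has $\Delta_1=3m-\frac12\le E$. Now let the inputs be in any joint state $\sigma$. Passing the first $k$ tests corresponds to the Kraus operator
\[
Z_k=\sum_{s_1,\dots,s_k}\chi_k(s_k)\prod_{j<k}\chi_j(s_j)^2\;\ket{\bn}_{A_1\cdots A_k}\ket{s_k}_{S_k}\bra{\bn}_{B_1\cdots B_k}.
\]
The map $(s_1,\dots,s_k)\mapsto\bn$ is injective. Using Eq.~\eqref{eq:range}, we get
\[
Z_k^\dagger Z_k=\sum_{s_1,\dots,s_k}\chi_k(s_k)^2\prod_{j<k}D_j^{-2}\,\ket{\bn}\bra{\bn}\preceq\frac{\max_s\chi_k(s)^2}{Q_{k-1}^2}\cdot\frac{2H_{B_k}}{D_k},
\]
where $Q_0=1$. For $k<N$ the right side equals $2H_{B_k}/Q_k^2$. The output $A_{k+1}$ is in its ground state unless the tests are passed, and its level is always below $2D_{k+1}=Q_k^2/2$. Hence
\[
\langle H\rangle_{A_{k+1}}\le\tfrac12Q_k^2\Tr[\sigma Z_k^\dagger Z_k]\le\langle H\rangle_{B_k}.
\]
For $k=N$ we have $\chi_N(s)^2\le2/D_N$, and the level of the record is below $D_N$. So $\langle H\rangle_{A_{N+1}}\le(4D_N/Q_N^2)\langle H\rangle_{B_N}\le\langle H\rangle_{B_N}$. Thus $\Delta_k\le0$ for all $k\ge2$, and the local constraint holds with $E_1=E$.

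\subsection{Lower bound}

Take any comb that obeys the global constraint with $E>0$. We truncate its queries one at a time, in the manner of the hybrid argument~\cite{BBBV}. In this subsection the cutoffs are
\[
D_1=16\lceil E\rceil,\qquad D_{k+1}=2^{2k+5}Q_k^2,\qquad Q_k=D_1\cdots D_k,\qquad Q_0=1 .
\]
Since $D_{k+1}\ge2D_k$, induction gives $E+D_1+\dots+D_k\le2D_k$. The numbers $\Lambda_k=2^{k+3}Q_k$ satisfy $\Lambda_1=256\lceil E\rceil$, $D_{k+1}=\Lambda_k^2/2$ and $\Lambda_{k+1}=\Lambda_k^3$. Therefore
\begin{equation}\label{eq:r}
r:=2D_N=\big(256\lceil E\rceil\big)^{2\cdot3^{N-2}} .
\end{equation}

Let $P_k$ project $A_k$ onto the levels below $D_k$. Define the truncated states by $\Phi^{(1)}=V_1$ and
\[
\Phi^{(k+1)}_\theta=V_{k+1}U_\theta P_k\Phi^{(k)}_\theta=\sum_{\bn:\ n_j<D_j}\ee^{\ii|\bn|\theta}v_\bn .
\]
This sum contains at most $Q_k$ paths. At most $Q_{k-1}$ of them share a value of $|\bn|$, because that value and $n_1,\dots,n_{k-1}$ determine $n_k$. By Parseval's identity, Cauchy--Schwarz and Lemma~\ref{lem:path},
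\[
\|H^{1/2}\Phi^{(k+1)}\|_2^2=\sum_s\Big\|\sum_{|\bn|=s}H^{1/2}v_\bn\Big\|^2\le Q_{k-1}\sum_\bn\bra{v_\bn}H\ket{v_\bn}\le Q_{k-1}Q_k\cdot2D_k=2Q_k^2 .
\]
Also $\|H^{1/2}\Phi^{(1)}\|_2^2=\Delta_1\le E$. Since $I-P_k\preceq H/D_k$, our choice of cutoffs gives
\[
\|(I-P_k)\Phi^{(k)}\|_2^2\le4^{-k-1}\qquad(k=1,\dots,N).
\]
The true and truncated states are related by
\[
\Psi^{(k+1)}-\Phi^{(k+1)}=V_{k+1}U_\theta\big[\Psi^{(k)}-\Phi^{(k)}+(I-P_k)\Phi^{(k)}\big].
\]
Hence $\|\Psi-\Phi^{(N+1)}\|_2\le\sum_{k\ge1}2^{-k-1}=\frac12$. All frequencies of $\Phi^{(N+1)}$ are below $r$, so
\begin{equation}\label{eq:tail}
\sum_{s\ge r}q_s\le\frac14 .
\end{equation}
Equation~\eqref{eq:F2} and Cauchy--Schwarz now give $r^2\bar c\ge2-2(\sum_{s\ge r}q_s)^{1/2}\ge1$. With Eq.~\eqref{eq:r}, this is the lower bound.

\subsection{Causal superpositions}

Let $\omega_s=\sum_{|\bn|=s}\ket{\bn}_{A_1\cdots A_N}\ket{\bn}_{B_1\cdots B_N}$. The Choi operator $C_\theta$ of the $N$ queries is the rank-one operator generated by $\sum_s\ee^{\ii s\theta}\omega_s$. A strategy of any causal structure has positive operators $T_x$ with $p(x|\theta)=\Tr[T_xC_\theta^T]$. The vectors $\psi_s=\bigoplus_x(T_x^T)^{1/2}\omega_s$ reproduce these probabilities, so Eq.~\eqref{eq:F2} holds with
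\[
q_s=\bra{\omega_s}\sum_xT_x^T\ket{\omega_s}.
\]
For a comb this agrees with the earlier definition of $q_s$, because the matrix elements of $\sum_xT_x^T$ between the vectors $\ket{\bn}\ket{\bn}$ are the inner products of the path vectors.

For a causal superposition with spacetime-individual batteries, $\sum_xT_x$ is by definition a mixture, with weights $p_\tau$, of the corresponding operators of energy-constrained combs with orders $\tau$~\cite{CY}. The vectors $\omega_s$ are invariant under permutations of the queries. Thus $q=\sum_\tau p_\tau q^\tau$, and each $q^\tau$ obeys Eq.~\eqref{eq:tail}. Then so does $q$, and the same lower bound follows. \qed

\section{Proof of Theorem~\ref{thm:closed}}\label{app:closed}

The experiment is a causal environment, and it conserves energy between $A_k$ and $B_k$. In the experiment we therefore have $\Delta_1+\dots+\Delta_k=\langle H\rangle_{A_k}$. The closed-loop constraint bounds this quantity by $E$, for every $k$ and $\theta$.

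\subsection{Degenerate or binary record}

Equation~\eqref{eq:F3} gives $\sum_ssq_s\le NE$. Equation~\eqref{eq:F2} with $r=1$ then gives $\bar c\ge\LL(\sqrt q)\ge c_\star(NE)$, whatever the Hamiltonian of the record.

For attainability, take a real unit sequence $\phi$ supported on $0\le s<K$, with $\sum_ss\phi_s^2\le NE-N+1$. Such sequences approach the infimum $c_\star(NE-N+1)$ as $K$ grows, because truncation lowers the mean energy and $\LL$ is continuous. Split each $s$ into nonnegative integers, $s=n_1(s)+\dots+n_N(s)$, with $n_k(s)\le\lceil s/N\rceil$.

The comb prepares a memory $S$ in the state $\sum_s\phi_s\ket{s}$. At step $k$ it emits $\ket{n_k(s)}$, controlled on $S$. It then stores $B_k$ and tests projectively whether its level equals $n_k(s)$. After a failed test it emits only $\ket{0}$. In the experiment no test fails, and the final state is $\sum_s\phi_s\ee^{\ii s\theta}\ket{s}\ket{n_1(s),\dots,n_N(s)}$. The Fourier measurement gives the cost $\LL(\phi)$.

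Now consider any causal environment. All operations before the final measurement commute with the value of $S$ and with the levels of the stored inputs. We may therefore compute the mean energies as if these had been measured. In each branch, a query that passes its test returns exactly the energy that was emitted. At most one emitted probe is outstanding or has failed its test, and all other inputs only lower the running total. That total is thus at most $\lceil s/N\rceil$. The value $s$ has probability $\phi_s^2$ in every environment, so
\[
\Delta_1+\dots+\Delta_k\le\sum_s\phi_s^2\lceil s/N\rceil\le\frac{(NE-N+1)+(N-1)}{N}=E .
\]
This proves the two bounds in (i). The uniform limit follows from Eq.~\eqref{eq:cstar}.

Writing the outcome in binary into unit-gap qubits adds at most $\lceil\log_2K\rceil$ to the total. Appendix~\ref{app:oneA} provides sequences with mean energy at most $E'$, support size $K=O(E'\ln^{2/3}E')$ and cost $(b+o(1))/E'^2$. For fixed $N$ we can thus take $E'=NE-O(\ln E)$, which leaves the limit unchanged.

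\subsection{Ladder record}

Let $K=\lfloor2E\rfloor+1$. The mean of $x$ is at most $E$, so $x<K$ with probability at least $\frac12$. The phases within distance $\pi/(4K)$ of one of the estimates $\hat\theta(x)$ with $x<K$ have prior probability at most $\frac14$. With probability at least $\frac14$, the error is therefore at least $\pi/(4K)$, in which case $|\ee^{\ii\hat\theta}-\ee^{\ii\theta}|\ge1/(2K)$. Hence $\bar c\ge1/(16K^2)\ge1/[16(2E+1)^2]$.

The upper bound is given by the single-query scheme of Ref.~\cite{CY}. Send the sine state on $K'=\lfloor2E/3\rfloor+1$ levels into the first query, send $\ket{0}$ into the others, and apply the Fourier measurement to $B_1$. In every environment the outputs have total mean energy at most $\frac12(K'-1)+(K'-1)\le E$. The cost is at most $\pi^2/(K'+1)^2\le9\pi^2/(4E^2)$. \qed

\end{document}
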